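\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cp}{\mathbin{;}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\E}{{\sf E}}

\title{Equational 0-1 law fails for finite relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We show that finite relation algebras do not obey the 0-1 law, although their atom structures do. Namely, we give an equation in one variable such that the fraction of $n$-atom relation algebras satisfying it has every number in $[0,1]$ as a limit point. We also prove that the set of equations true in almost all finite relation algebras is not recursively enumerable, and that almost all finite relation algebras are qualitatively representable.

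\section{Introduction}

A {\it nonassociative algebra} is a Boolean algebra (with operations $+,\cdot,-,0,1$) equipped with an identity element $1'$, a converse and a composition $\cp$ that satisfy Tarski's axioms for binary relations, except possibly associativity of composition. If composition is associative, it is a {\it relation algebra} (see~\cite{HH,HJK} for the axioms). The following examples are the only ones that we need. Call a 2-element multiset of elements of $[n]=\{1,\ldots,n\}$ a {\it pair}, and a 3-element multiset a {\it cycle}. Let $H$ be a set of cycles. Its members are {\it allowed}, and all other cycles are {\it forbidden}. The algebra $\A(H)$ consists of all subsets of the set of {\it atoms} $[n]\cup\{1'\}$. Its converse is trivial, and its composition is additive, has unit $1'$, and is given for $a,b,c\in[n]$ by
$$
c\in a\cp b\ \Leftrightarrow\ abc\in H,\qquad\qquad 1'\in a\cp b\ \Leftrightarrow\ a=b.
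$$
Up to isomorphism, these are exactly the finite nonassociative algebras in which converse is trivial and $1'$ is an atom. Variables in equations are universally quantified. For instance, $\A(H)\models x\cdot(x\cp x)=x$ if and only if all the cycles $aaa$ are allowed.

For a property $\varphi$, let $P_n(\varphi)$ be the fraction of isomorphism types of relation algebras with $n+1$ atoms that have it. If $P_n(\varphi)\to1$, we say that $\varphi$ holds in {\it almost all} finite relation algebras.

\medskip

The study of these fractions goes back to Maddux~\cite{Maddux}. In 1985, he counted the finite relation algebras in which $1'$ is an atom, and proved that every equation true in all representable relation algebras holds in almost all of them. Random algebras $\A(H)$ were considered by Alm~\cite{Alm}. In 2021, Koussas~\cite{Koussas}, building on~\cite{Maddux}, proved the following.
\begin{quote}
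(K) Among the isomorphism types of nonassociative algebras with $n+1$ atoms, the fraction of relation algebras of the form $\A(H)$ tends to $1$.
\end{quote}
He also proved the first order 0-1 law for {\it atom structures}: if the variables of a sentence $\varphi$ range over atoms only, then $P_n(\varphi)$ tends to $0$ or to $1$.

We answer two questions that remained open after~\cite{Koussas}. The first is whether the 0-1 law holds for the algebras themselves. Sentences about an algebra are monadic second order sentences about its atoms, and for graphs that logic has no 0-1 law by a theorem of Kaufmann and Shelah~\cite{KS}. We show that, for relation algebras, even convergence fails already for an equation in a single variable $x$. Define the terms
$$
y=-\bigl(1'+x+(x\cp x)\bigr),\qquad z=-\bigl(1'+x+y+(x\cp y)\bigr),
$$
and let $\varepsilon$ be the equation
$$
1\cp\bigl(-(y\cp y)+-(z\cp z)\bigr)=1.
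$$
Let $\theta_n$ be the fractional part of $\sqrt{2\log_2 n}$.

\begin{theorem}\label{th:main}
Fix $\delta>0$. If $n\to\infty$ so that $\theta_n\in[\frac16+\delta,\frac12-\delta]$, then $P_n(\varepsilon)\to0$. If $n\to\infty$ so that $\theta_n\notin[\frac16-\delta,\frac12+\delta]$, then $P_n(\varepsilon)\to1$. Moreover, every number in $[0,1]$ is a limit point of $P_n(\varepsilon)$.
\end{theorem}

No algorithm can recognise the equations that do have a limit.

\begin{theorem}\label{th:undec}
Given a finite system $\mathcal S$ of Diophantine equations, one can compute an equation $\varepsilon_{\mathcal S}$ with the following properties. If $\mathcal S$ has no solution in non-negative integers, then $P_n(\varepsilon_{\mathcal S})\to1$. Otherwise, $\liminf P_n(\varepsilon_{\mathcal S})=0$ and $\limsup P_n(\varepsilon_{\mathcal S})=1$.
\end{theorem}

The set of unsolvable systems is not recursively enumerable~\cite{Mat}. Hence neither is the set of equations $\varphi$ for which $P_n(\varphi)$ converges, nor the set of equations true in almost all finite relation algebras. In particular, the latter set has no recursive axiomatisation.

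The second question concerns the {\it qualitative} and {\it feeble} representations of Hirsch, Jackson and Kowalski~\cite{HJK}: do almost all finite algebras have them? A qualitative representation is an injection $h$ of an algebra into the set of binary relations on some set that preserves the Boolean operations, the identity and the converse, and satisfies
$$
h(a)\circ h(b)\subseteq h(c)\ \Leftrightarrow\ a\cp b\leq c.
$$
In a feeble representation, only the implication from right to left is required.

\begin{theorem}\label{th:qual}
Almost all finite relation algebras have a qualitative, and hence a feeble, representation.
\end{theorem}

By (K), all three theorems hold for nonassociative algebras as well.

\medskip

For Theorem~\ref{th:main}, we show that a counterexample to $\varepsilon$ gives three sets of atoms whose sizes are bounded from below by domination conditions, and from above by the number of cycles that they forbid. The value of $\theta_n$ determines whether there is an integer between the two bounds. This way of combining domination with first and second moment estimates was used for digraphs and modal logic by Le Bars~\cite{LB98,LB02}, and for graphs by Popova and Zhukovskii~\cite{PZ} and by Akhmejanova and Zhukovskii~\cite{AZ}. For Theorem~\ref{th:undec}, we use the same bounds to do arithmetic with the sizes of sets of atoms. Cardinalities were earlier used to encode arithmetic by Sch\"onfeld~\cite{Sch}, who proved that the equational theory of finite algebras of relations is undecidable. For Theorem~\ref{th:qual}, we represent every allowed cycle by its own triangle, and join the triangles using a polylogarithmic number of atoms.

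Section~\ref{sec:exp} contains the first moment estimates. Theorems~\ref{th:main},~\ref{th:undec} and~\ref{th:qual} are proved in Sections~\ref{sec:main},~\ref{sec:undec} and~\ref{sec:qual}.

\medskip

{\it Remark.} The number of variables in Theorem~\ref{th:main} is the least possible. Indeed, in almost all algebras $(-1')\cp(-1')=1$, so the constants generate one and the same four-element subalgebra. Note also that Theorem~\ref{th:qual} makes no claim about ordinary representations, which are the subject of~\cite[Problem 20]{HH}.

\section{Expectation}\label{sec:exp}

Let $\A_n=\A(H)$, where every cycle belongs to $H$ independently with probability $1/2$. We write {\it whp} for ``with probability tending to $1$''. Logarithms are binary, and $n$ is always assumed to be large.

\begin{lemma}\label{lm:transfer}
For every isomorphism-invariant property $\varphi$, we have $P_n(\varphi)=\Prob(\A_n\models\varphi)+o(1)$.
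\end{lemma}

\begin{proof}
By (K), it suffices to count isomorphism types of the algebras $\A(H)$. Let $K$ be the number of sets $H$. If a permutation $\pi$ of $[n]$ moves $a$, then it moves all $\binom n2$ cycles that contain $a$ but not $\pi(a)$. So a permutation that moves $j$ atoms moves at least $j\binom n2/3$ cycles, and fixes at most $K2^{-j\binom n2/6}$ sets $H$. There are at most $n^j$ such permutations. By Burnside's lemma, the number of types is $(1+o(1))K/n!$. Every type has probability at most $n!/K$, so the distribution of the type of $\A_n$ is within total variation distance $o(1)$ of the uniform one.
\end{proof}

From now on, we work with $\A_n$. Set $L=\log n$. Let $T(a)=a(a+1)/2$, which is the number of pairs in an $a$-element set, and let $k=k(n)$ be the least positive integer such that
\begin{equation}\label{eq:k}
T(k)>L-3\log L.
\end{equation}
Thus $k\sim\sqrt{2L}$.

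A {\it quadruple of type $(a,b,c,d)$} is a sequence $(W,X,Y,Z)$ of disjoint subsets of $[n]$ of sizes $a,b,c,d$. {\it Its cycles} are
$$
xx'y,\quad xyz,\quad ww'x,\quad ww'y,\quad wyz,
$$
where $w,w'\in W$, $x,x'\in X$, $y\in Y$, $z\in Z$, and $w=w'$, $x=x'$ are permitted. Their number is
$$
e(a,b,c,d)=c\bigl(T(a)+T(b)+(a+b)d\bigr)+bT(a).
$$
A quadruple is a {\it configuration} if all its cycles are forbidden, that is, if
\begin{equation}\label{eq:conf}
\bigl((X\cp X)+(W\cp W)\bigr)\cdot Y=(W\cp W)\cdot X=\bigl((X+W)\cp Y\bigr)\cdot Z=0.
\end{equation}
For $0\leq s\leq k$, let $N_s$ be the number of configurations of type $(k-s,k,k,s)$. A direct calculation gives
$$
e(k-s,k,k,s)=3k\rho_s,\qquad\text{where }\ \rho_s=T(k)-\frac s3.
$$
Consequently, uniformly in $s$,
\begin{equation}\label{eq:EN}
\E N_s=\frac{n!\,2^{-3k\rho_s}}{(n-3k)!\,(k-s)!\,s!\,(k!)^2}=(1+o(1))\frac{2^{3k(L-\rho_s)}}{(k-s)!\,s!\,(k!)^2}.
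\end{equation}

\begin{lemma}\label{lm:typical}
Whp $\A_n$ has the following properties.
\begin{itemize}
\item[(i)] Let $\mathcal F$ be a family of at most $L-3\log L$ pairs, and let $\pi\notin\mathcal F$ be a pair. Then there are at least $L^2$ atoms $v\in[n]$, not occurring in $\mathcal F\cup\{\pi\}$, such that the cycle $\pi v$ is allowed and all the cycles $\sigma v$, $\sigma\in\mathcal F$, are forbidden.
\item[(ii)] If $S\subseteq[n]$ and $|S|\geq3L$, then $S\cp S=1$.
\item[(iii)] $N_s=0$ for all $s$ such that $\rho_s\geq L$.
\item[(iv)] There is no configuration of type $(0,k+1,k,k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For fixed $\mathcal F$ and $\pi$, all the cycles involved are distinct. So the number of such $v$ is binomial, with at least $n-2L$ trials and success probability $2^{-|\mathcal F|-1}\geq L^3/(2n)$. By the Chernoff bound, it is less than $L^2$ with probability at most $e^{-L^3/24}$. There are only $e^{O(L^2)}$ choices of $\mathcal F$ and $\pi$.

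(ii) Let $t=\lceil3L\rceil$. The expected number of choices of a $t$-set $S$ and $v\in[n]$ with $v\notin S\cp S$ is at most $n^{t+1}2^{-T(t)}=2^{(t+1)(L-t/2)}=o(1)$.

(iii) By~\eqref{eq:EN}, the sum of $\E N_s$ over these $s$ is $O(k/(k!)^2)$.

(iv) We have $e(0,k+1,k,k)=(3k+2)T(k)$. By~\eqref{eq:k}, the expected number of such configurations is at most
$$
2^{(3k+1)L-(3k+2)T(k)}\leq2^{-T(k)+3(3k+1)\log L}=o(1).\qedhere
$$
\end{proof}

We call an algebra with properties (i)--(iv) {\it typical}. Applying (i) to the empty family and to the family of all pairs in $S$, we see that, in a typical algebra,
\begin{align}
1\cp t&=1\quad\text{for every }t\neq0,\label{eq:simple}\\
S\cp S&\neq1\quad\text{for every }S\subseteq[n]\text{ with }|S|<k.\label{eq:small}
\end{align}

For the second moment estimates, we need to know that no part of a quadruple is denser than the whole.

\begin{lemma}\label{lm:density}
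Let $J$ be a set of $j$ atoms of a quadruple of type $(k-s,k,k,s)$, and let $e(J)$ be the number of cycles of the quadruple that lie within $J$.
\begin{itemize}
\item[(a)] If $s=k$ and $0<j<3k$, then $e(J)\leq j\rho_k-k^2/3$.
\item[(b)] If $s=k$ or $s=\lceil\sqrt k\,\rceil$, then $e(J)\leq j\rho_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ meet the four sets in $a,b,c,d$ atoms. Then $j\rho_s-e(J)$ equals
$$
h(a,b,c,d)=\rho_s(a+b+c+d)-e(a,b,c,d).
$$
On the box $[0,k-s]\times[0,k]^2\times[0,s]$, this function is concave in each variable separately.

(a) Here $a=0$ and $\rho_k=k^2/2+k/6$. The function $h$ vanishes at $(0,0,0,0)$ and $(0,k,k,k)$. It equals $k^3/2-k^2/6\geq k^3/3$ at $(0,k,k,0)$, and is at least $k\rho_k\geq k^3/3$ at the other five corners. Let $\beta_1,\beta_2,\beta_3$ be independent Bernoulli variables with means $b/k,c/k,d/k$. Jensen's inequality, applied to one variable at a time, gives
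$$
h(0,b,c,d)\geq\E h(0,k\beta_1,k\beta_2,k\beta_3)\geq\frac{k^3}{3}\,\Prob(\beta_1,\beta_2,\beta_3\text{ are not all equal}).
$$
If one of the means lies in $[1/k,1-1/k]$, the last probability is at least $1/k$. Otherwise it equals $1$, because $0<j<3k$.

(b) The case $s=k$ follows from (a). For $s=\lceil\sqrt k\,\rceil$, it suffices to check that $h\geq0$ at the corners of the box. If at most one of $a,b,c$ is non-zero, then $e(a,b,c,d)=0$. If exactly two are non-zero, then
$$
e(a,b,c,d)\leq kT(k)+k^2s<(2k-s)\rho_s\leq\rho_s(a+b+c+d).
$$
If all three are non-zero, then $h$ is linear in $d$, has slope $\rho_s-k(2k-s)<0$, and vanishes at $d=s$.
\end{proof}

\section{An equation without a limit}\label{sec:main}

In this section, we fix $\delta>0$ and consider only those $n$ for which $|\theta_n-\frac12|\geq\delta$. Since $2T(j)=(j+\frac12)^2-\frac14$, the number $k$ is then the integer nearest to $\sqrt{2L}$, and
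\begin{equation}\label{eq:gap}
T(k)\geq L+\delta k/2.
\end{equation}
Write $N=N_k$, $\rho=\rho_k$ and $\mu=\E N$. Our aim is to prove that
\begin{equation}\label{eq:poisson}
\Prob(\A_n\models\varepsilon)=e^{-\mu}+o(1).
\end{equation}

\subsection{Counterexamples and configurations}

\begin{lemma}\label{lm:necessary}
If $\varepsilon$ fails in a typical algebra, then $N>0$.
\end{lemma}

\begin{proof}
Suppose that $\varepsilon$ fails at $x$. Put $X=x\setminus\{1'\}$, and let $Y,Z$ be the values of the terms $y,z$. Then $Y=[n]\setminus(X\cup(X\cp X))$, and $(\varnothing,X,Y,Z)$ is a configuration. By~\eqref{eq:simple}, $Y\cp Y=Z\cp Z=1$. So $|Y|,|Z|\geq k$ by~\eqref{eq:small}.

The set $X$ is non-empty, since otherwise $Y=[n]$ and $Z=\varnothing$. Suppose that $|X|<k$, and pick $a\in X$ and $u\in Z$. Apply (i) to the family of all pairs in $X$ and to $\pi=au$. We get an atom $v\notin X\cup(X\cp X)$ such that $auv$ is allowed. Then $v\in Y$ and $u\in X\cp Y$, contrary to $u\in Z$. Hence $|X|\geq k$, and any $k$-subsets of $X,Y,Z$ form a configuration counted by $N$.
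\end{proof}

Call a configuration $(\varnothing,X,Y,Z)$ of type $(0,k,k,k)$ {\it regular} if
\begin{equation}\label{eq:regular}
X\cp X=-Y,\qquad X\cp Y=[n]\setminus(X\cup Z),\qquad Y\cp Y=Z\cp Z=1.
\end{equation}
In this case the terms $y,z$ take the values $Y,Z$ at $x=X$, and so $\varepsilon$ fails. Let $R$ be the number of configurations of this type that are not regular.

\begin{lemma}\label{lm:regular}
$\E R=o(\mu)$.
\end{lemma}

\begin{proof}
Condition on the event that a given quadruple $(\varnothing,X,Y,Z)$ is a configuration. Then~\eqref{eq:regular} can fail only if, in one of the four equalities, some $v\in[n]$ belongs to the right-hand side but not to the product. Each cycle of the quadruple has exactly one member in $Y$ and at most one in $Z$. Therefore none of the cycles that would put this $v$ into the product is a cycle of the quadruple. There are $T(k)$ or $k^2\geq T(k)$ such cycles. By~\eqref{eq:gap}, the probability of failure is at most $4n2^{-T(k)}=o(1)$.
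\end{proof}

\subsection{Second moment}

Let $\Delta$ be the sum of $\Prob(Q\text{ and }Q'\text{ are configurations})$ over all ordered pairs of distinct quadruples $Q,Q'$ of type $(0,k,k,k)$ that have a common cycle.

\begin{lemma}\label{lm:delta}
If $L\geq\rho$, then $\Delta=o(\mu^2+\mu)$.
\end{lemma}

\begin{proof}
Fix $Q$ and $0<j<3k$. The fraction of quadruples $Q'$ that share exactly $j$ atoms with $Q$ is at most $\binom{3k}{j}(3k/n)^j\leq(9k^2/n)^j$. By Lemma~\ref{lm:density}(a), each of them shares at most $j\rho-k^2/3$ cycles with $Q$. Since $2^\rho\leq n$, all such pairs contribute at most
$$
\mu^2\sum_{j=1}^{3k-1}\left(\frac{9k^22^{\rho}}{n}\right)^j2^{-k^2/3}\leq\mu^2\cdot3k(9k^2)^{3k}2^{-k^2/3}=o(\mu^2).
$$

There remain at most $3^{3k}$ quadruples $Q'\neq Q$ with the same atoms as $Q$. An atom lies in $2k^2$, $k^2+T(k)$ or $k^2$ cycles of $(\varnothing,X,Y,Z)$ according as it belongs to $X$, $Y$ or $Z$. These three numbers differ from each other by at least $\binom k2$. As $Q'\neq Q$, some atom lies in more cycles of $Q'$ than of $Q$. Hence $Q'$ has at least $\binom k2$ cycles that are not cycles of $Q$. So these pairs contribute at most $\mu\,3^{3k}2^{-\binom k2}=o(\mu)$.
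\end{proof}

\subsection{Final steps}

We use the Janson inequality~\cite[Theorem 8.1.1]{AS}, which in our setting states that
$$
\bigl(1-2^{-3k\rho}\bigr)^{M}\leq\Prob(N=0)\leq e^{-\mu+\Delta/2},
$$
where $M=2^{3k\rho}\mu$ is the number of quadruples of type $(0,k,k,k)$.

It suffices to prove~\eqref{eq:poisson} along subsequences on which $\mu\to\lambda\in[0,\infty]$. If $\lambda=0$, then $N=0$ whp, and Lemma~\ref{lm:necessary} applies. If $\lambda>0$, then $L\geq\rho$ by~\eqref{eq:EN}, so Lemma~\ref{lm:delta} is available. For finite $\lambda>0$, the Janson inequality gives $\Prob(N=0)\to e^{-\lambda}$, and Lemma~\ref{lm:regular} gives $R=0$ whp. In a typical algebra with $R=0$, the equation $\varepsilon$ holds exactly when $N=0$. For $\lambda=\infty$, we have $\mathrm{Var}\,N\leq\mu+\Delta=o(\mu^2)$. Thus $N>\mu/2>R$ whp, and $\varepsilon$ fails. This proves~\eqref{eq:poisson}.

By~\eqref{eq:EN}, $\mu\sim2^{3k(L-\rho)}/(k!)^3$, and $2\rho=(k+\frac16)^2-\frac1{36}$. If $\theta_n\in[\frac16+\delta,\frac12-\delta]$, then $L-\rho\geq\delta k$ and $\mu\to\infty$. If $\theta_n\notin[\frac16-\delta,\frac12+\delta]$, then $L<\rho$ and $\mu\to0$. Finally, fix $\lambda\in(0,\infty)$ and set
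$$
n_j=\left\lceil2^{j^2/2+j/6}\bigl(\lambda\,(j!)^3\bigr)^{1/(3j)}\right\rceil.
$$
Along this sequence, $\theta_n\to\frac16$, $k=j$ and $\mu\to\lambda$. Theorem~\ref{th:main} now follows from~\eqref{eq:poisson} and Lemma~\ref{lm:transfer}.

\section{Undecidability}\label{sec:undec}

\subsection{An auxiliary system}

After introducing additional unknowns, we may assume that $\mathcal S$ has unknowns $\xi_1,\ldots,\xi_p$, where $p\geq1$, and that each of its equations has one of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_l$, $\xi_i\xi_j=\xi_l$. Inside $\A_n$, we can verify polynomial inequalities only up to an error, so we first replace $\mathcal S$ with a system that tolerates errors.

Take new unknowns $u_1,\ldots,u_p,m,r,s$. Let $\mathcal P$ consist of the polynomials
$$
s^2-r,\qquad m-(\xi_i+3)s,\qquad\pm(u_i-m\xi_i)\qquad(1\leq i\leq p),
$$
together with
$$
\pm m(\xi_i-1),\qquad\pm m(\xi_i+\xi_j-\xi_l),\qquad\pm(u_i\xi_j-m\xi_l)
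$$
for each equation of $\mathcal S$ of the first, second and third form respectively.

\begin{lemma}\label{lm:robust}
If non-negative integer values of the unknowns satisfy $s\geq1$ and $f\geq-s$ for all $f\in\mathcal P$, then $\xi_1,\ldots,\xi_p$ is a solution of $\mathcal S$.
\end{lemma}

\begin{proof}
We have $m\geq(\xi_j+2)s>s$ for every $j$. So an integer $t$ with $|mt|\leq s$ equals zero, and the linear equations hold. For an equation of the third form,
$$
m|\xi_i\xi_j-\xi_l|\leq\xi_j|m\xi_i-u_i|+|u_i\xi_j-m\xi_l|\leq(\xi_j+1)s<m.\qedhere
$$
\end{proof}

Every $f\in\mathcal P$ has degree $2$, integer coefficients and no constant term. Replacing each linear monomial $\alpha$ with $T(\alpha)+T(\alpha)-\alpha\alpha$, we write $f=f^+-f^-$. Here $f^+$ and $f^-$ are sums, with repetitions, of {\it summands} $\alpha\beta$ and $T(\alpha)$, where $\alpha,\beta$ are possibly equal unknowns. For example, $f=s^2-r$ has $f^+=ss+rr$ and $f^-=T(r)+T(r)$. A summand $\alpha\beta$ contains two {\it occurrences} of unknowns, and $T(\alpha)$ contains one.

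\subsection{The sentence}

We describe an existential sentence $\Phi$. It asserts the existence of the following subsets of $[n]$, that is, elements below $-1'$.
\begin{itemize}
\item {\it Blocks}: a set $B_\alpha$ for every unknown $\alpha$, a set $B_f$ for every $f\in\mathcal P$, a set $B_o$ for every occurrence $o$ in one of the sums $f^+$, and one more set $B_*$. Let $g$ be the number of blocks.
\item Two sets $Y_B,Z_B$ for every block $B$, and four sets $W,X,Y,Z$. These sets and the blocks are pairwise disjoint, and $\Omega$ denotes the union of all of them.
\item A set $A_\alpha\subseteq B_\alpha$ for every unknown $\alpha$.
\item A set $A_o$, called a {\it copy} of $A_\alpha$, for every occurrence $o$ of an unknown $\alpha$. If $o$ is in $f^+$, then $A_o\subseteq B_o$. The sets $A_o$ for the occurrences in $f^-$ are disjoint subsets of $B_f$.
\item Three more sets, also called copies of $A_r$, whose union is $B_*$.
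\end{itemize}

The {\it product of a summand} is $A_o\cp A_{o'}$ if it has two occurrences $o,o'$, and $A_o\cp A_o$ if it has one occurrence $o$. The block $B_f$ is divided into {\it parts}: the sets $A_o$ for the occurrences in $f^-$, and the remainder. To define the term $t_f$, add up $P\cp P'$ over all unordered pairs of possibly equal parts of $B_f$, leaving out the products of the summands of $f^-$. Then add the products of the summands of $f^+$.

Give each unknown $\alpha$ the value $|A_\alpha|$. If $|B_f|=k$ and all copies have the same sizes as their originals, then
\begin{equation}\label{eq:tf}
t_f\text{ is the sum of }a\cp b\text{ over a family of exactly }T(k)+f\text{ pairs }ab.
\end{equation}

Call an element $t$ {\it dominating} if $t+\Omega+1'=1$, and call a set $S$ {\it large} if $S\cp S$ is dominating. The sentence $\Phi$ imposes five further conditions.
\begin{itemize}
\item[(C1)] $\Omega$ is a union of $4(g+1)$ sets $S$, each satisfying $S\cp S\neq1$.
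\item[(C2)] For every block $B$, the quadruple $(\varnothing,B,Y_B,Z_B)$ is a configuration, and $B,Y_B,Z_B$ are large.
\item[(C3)] If $A$ is a copy of $A_\alpha$ assigned to the block $B$, then $(B\setminus A)\cup A_\alpha$ and $(B_\alpha\setminus A_\alpha)\cup A$ are large.
\item[(C4)] $(W,X,Y,Z)$ is a configuration, and $X$, $Y$, $W\cup A_s$, $Z\cup(B_s\setminus A_s)$ are large.
\item[(C5)] For every $f\in\mathcal P$, the element $t_f$ is dominating.
\end{itemize}

In view of~\eqref{eq:conf}, the quantifier-free part of $\Phi$ is a conjunction of equations and of conditions $t\neq1$. An equation says that the symmetric difference of its sides is $0$. By~\eqref{eq:simple}, in a typical algebra $t\neq1$ is equivalent to $-(1\cp(-t))=0$. Adding up all these terms, we compute a term $\tau$ such that the conjunction is equivalent to $\tau=0$. Let $\varepsilon_{\mathcal S}$ be the equation $1\cp\tau=1$. Using~\eqref{eq:simple} again, we see that a typical algebra satisfies $\varepsilon_{\mathcal S}$ if and only if it does not satisfy $\Phi$.

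\subsection{Small probabilities}

Suppose that a typical algebra satisfies $\Phi$. By (C1) and (ii), $|\Omega|\leq12(g+1)L<L^2$. Hence, by (i), a sum of $a\cp b$ over a family of pairs can be dominating only if the family has more than $L-3\log L$ members. In particular, every large set has at least $k$ elements.

By (C2) and (iv), every block has exactly $k$ elements. By (C3), every copy has the same size as its original. As above, give each unknown $\alpha$ the value $|A_\alpha|\leq k$. Three copies of $A_r$ cover $B_*$, so $r\geq k/3$.

By (C4), $|X|,|Y|\geq k$, $|W|\geq k-s$ and $|Z|\geq s$. Passing to subsets, we get $N_s>0$. Therefore (iii) gives
\begin{equation}\label{eq:slack}
L>T(k)-s/3.
\end{equation}
By (C5) and~\eqref{eq:tf}, $T(k)+f>L-3\log L$ for every $f\in\mathcal P$. Together with~\eqref{eq:slack}, this yields
$$
f>-s/3-3\log L.
$$
For $f=s^2-r$, we obtain $s^2+s/3>k/3-3\log L$, and so $s\geq\sqrt k/2$. Then $3\log L\leq2s/3$, and $f\geq-s$ for all $f\in\mathcal P$. By Lemma~\ref{lm:robust}, $\mathcal S$ has a solution. Thus $\Prob(\A_n\models\Phi)\to0$ whenever $\mathcal S$ is unsolvable.

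Now let $\mathcal S$ be arbitrary, and let $n=2^{j^2/2}$ with $j$ even. Then $k=j$ and $L=T(k)-k/2$, which is incompatible with~\eqref{eq:slack}. So $\Prob(\A_n\models\Phi)\to0$ along this sequence.

\subsection{Large probabilities}

Suppose that $\mathcal S$ has a solution $\xi_1,\ldots,\xi_p$. For a large integer $k$, set
$$
s=\lceil\sqrt k\,\rceil,\quad r=\lceil k/3\rceil,\quad m=(3+\max_i\xi_i)s,\quad u_i=m\xi_i,\quad n=2^{T(k)-\lceil s/6\rceil}.
$$
Then $k(n)=k$, and $f\geq0$ for all $f\in\mathcal P$.

Take an abstract set $\Omega_0$ of $v=3k(g+1)$ points. Partition it into sets named as in $\Phi$, with $|W|=k-s$, $|Z|=s$, and with $X$, $Y$ and all the sets $B,Y_B,Z_B$ of size $k$. For every unknown $\alpha$, choose $A_\alpha$ and its copies so that their size is the value of $\alpha$. This is possible because $2r\leq k\leq3r$, the unknown $r$ appears only in $s^2-r$, and all the other values are $O(\sqrt k)$.

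Let $I$ be the number of injections $\Omega_0\to[n]$ under which the $g+1$ quadruples in (C2) and (C4) become configurations. Since $\rho_k\leq\rho_s$, Lemma~\ref{lm:density}(b) shows that any $j$ points of $\Omega_0$ span at most $j\rho_s$ cycles of these quadruples. The fraction of injections whose image meets a given $v$-set in exactly $j$ atoms is at most $(v^2/n)^j$. As $L-\rho_s\geq s/6-1$, we get
$$
\frac{\E I^2}{(\E I)^2}\leq\sum_{j\geq0}\left(\frac{v^22^{\rho_s}}{n}\right)^j=1+o(1).
$$
Hence $I>\E I/2$ whp.

Condition on the event that a given injection is counted by $I$. Conditions (C2)--(C5) require a bounded number of elements to be dominating. By our choice of sizes and by~\eqref{eq:tf}, each of them is a sum of $a\cp b$ over at least $T(k)$ pairs in $\Omega$. Cycles with a member outside $\Omega$ are not affected by the conditioning. So each of these elements fails to be dominating with probability at most $n2^{-T(k)}\leq2^{-s/6}$. By Markov's inequality, whp fewer than $\E I/2$ of the counted injections violate one of (C2)--(C5). Therefore whp some injection satisfies them all.

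Finally, $\Omega$ splits into $4(g+1)$ sets of size less than $k$, and (C1) holds whp by~\eqref{eq:small}. Thus $\Prob(\A_n\models\Phi)\to1$ along our sequence. Together with the previous subsection and Lemma~\ref{lm:transfer}, this proves Theorem~\ref{th:undec}.

\section{Qualitative representations}\label{sec:qual}

A colouring of the edges of a complete graph with colours from $[n]$ is {\it consistent} if the colours of every triangle form an allowed cycle. Suppose that a consistent colouring uses every colour, and that every allowed cycle appears on some triangle. Map $1'$ to the identity relation on the vertex set, map each $a\in[n]$ to the symmetric relation formed by the edges of colour $a$, and extend this map $h$ additively. For all atoms $a,b,c$, the relation $h(a)\circ h(b)$ then meets $h(c)$ if and only if $c\in a\cp b$. This means that $h$ is a qualitative representation (see also~\cite[Lemma 3]{HJK}). So, by Lemma~\ref{lm:transfer}, Theorem~\ref{th:qual} follows from the case $\ell=3$ of the next statement.

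\begin{theorem}\label{th:universal}
Fix $\ell\geq3$. Whp $\A_n$ admits a consistent colouring of a finite complete graph that contains a copy of every consistent colouring on at most $\ell$ vertices.
\end{theorem}

\subsection{Auxiliary lemmas}

Let $q$ be the least prime such that $q\geq\ell\sqrt L$. Then $q=O(\sqrt L)$. In this section, we set
$$
r=\lceil L^{1/5}\rceil,\qquad\eta=\frac{2^{-\ell^3}}{2\ell^3}.
$$
The elements of $[\ell]\times\mathbb Z_q$ are called {\it sorts}. A {\it line} is a sequence of sorts $\sigma_i=(i,\alpha+\beta i)$, $i\in[\ell]$, where $\alpha,\beta\in\mathbb Z_q$. There are $q^2$ lines, and two distinct sorts lie on at most one of them.

Partition $[n]$ into classes $V_{\sigma\tau}=V_{\tau\sigma}$ of almost equal sizes, one for every unordered pair of possibly equal sorts. Call a cycle {\it basic} if it has the form $abc$ with $a\in V_{\sigma\tau}$, $b\in V_{\sigma\upsilon}$, $c\in V_{\tau\upsilon}$ for some sorts $\sigma,\tau,\upsilon$.

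\begin{lemma}\label{lm:palettes}
Whp there are $r$-element sets $C_{\sigma\tau}\subseteq V_{\sigma\tau}$ such that all basic cycles within their union are allowed.
\end{lemma}

\begin{proof}
Split every class into $r$ almost equal pools. There are $O(q^2r)$ pools, each of size $n^{1-o(1)}$. We process them in turn and select one atom from each. An atom $a$ of the current pool may be selected if every basic cycle that contains $a$ and uses only $a$ and the atoms selected earlier is allowed. There are at most $\ell qr^2=o(L)$ such cycles. None of them has been examined before, and different atoms of the pool give disjoint sets of cycles. So the atoms of the pool succeed independently, each with probability $n^{-o(1)}$. A given step therefore fails with probability at most $\exp(-n^{1-o(1)})$.
\end{proof}

We reveal all the basic cycles, assume that such sets $C_{\sigma\tau}$ exist, and fix them. The remaining cycles are still allowed independently with probability $1/2$.

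For disjoint $r$-sets $C,C'\subseteq[n]$, say that an atom $a\in[n]$ is {\it balanced} on $(C,C')$ if, for all $S\subseteq C$ and $S'\subseteq C'$,
\begin{equation}\label{eq:balanced}
\Bigl|\sum_{b\in S,\,c\in S'}\Bigl(\mathbf 1[abc\in H]-\frac12\Bigr)\Bigr|\leq\eta r^2.
\end{equation}
Let $\chi$ be a colouring of the complete graph on $[j]$, where $j\leq\ell$. A line $(\sigma_1,\ldots,\sigma_\ell)$ {\it suits} $\chi$ if $\chi(i,i')$ is balanced on $(C_{\sigma_i\tau},C_{\sigma_{i'}\tau})$ for all $1\leq i<i'\leq j$ and every sort $\tau$.

\begin{lemma}\label{lm:lines}
Whp every such colouring $\chi$ is suited by some line.
\end{lemma}

\begin{proof}
Fix $\chi$, consistent or not, and let $D$ be the set of its colours. Discard every line that contains two distinct sorts $\sigma,\sigma'$ with $V_{\sigma\sigma'}\cap D\neq\varnothing$. At most $|D|\leq\ell^2$ lines are discarded. With each remaining line, associate all the cycles
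$$
abc,\qquad a=\chi(i,i'),\quad b\in C_{\sigma_i\tau}\setminus D,\quad c\in C_{\sigma_{i'}\tau}\setminus D.
$$
The sorts that appear an odd number of times in the indices of the classes of $b$ and $c$ are exactly $\sigma_i$ and $\sigma_{i'}$. This has two consequences. First, the cycle $abc$ is not basic: in a basic cycle every sort appears an even number of times, which would force $a\in V_{\sigma_i\sigma_{i'}}$. Second, the cycle determines the line, since it determines its members $b,c$ outside $D$, and they determine $\{\sigma_i,\sigma_{i'}\}$. Hence different lines are associated with disjoint sets of unrevealed cycles.

Consider one remaining line. By Hoeffding's inequality, the probability that the left-hand side of~\eqref{eq:balanced} exceeds $\eta r^2/2$ for some $i,i',\tau$ and some $S,S'$ disjoint from $D$ is at most
$$
\ell^2\cdot\ell q\cdot4^r\cdot2e^{-\eta^2r^2/2}\leq\frac12.
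$$
If this event does not occur, then the line suits $\chi$, because elements of $D$ change any of the sums by at most $\ell^2r\leq\eta r^2/2$. These events are independent for different lines. So no line suits $\chi$ with probability at most $2^{\ell^2-q^2}\leq2^{\ell^2}n^{-\ell^2}$. There are at most $\ell n^{\ell^2/2}$ colourings $\chi$, and the union bound completes the proof.
\end{proof}

\subsection{Final steps}

Assume the conclusions of Lemmas~\ref{lm:palettes} and~\ref{lm:lines}. Take vertex-disjoint copies of all consistent colourings on at most $\ell$ vertices, and call them {\it clusters}. For each cluster, choose a line $(\sigma_1,\ldots,\sigma_\ell)$ that suits it, and give its $i$th vertex the sort $\sigma_i$. An edge joining vertices of sorts $\sigma,\tau$ from different clusters will receive a colour from $C_{\sigma\tau}$. With any such choice, a triangle that meets three clusters carries an allowed cycle, by Lemma~\ref{lm:palettes}. So does a triangle inside a cluster. It remains to colour the edges between two given clusters so that their union is consistent. This can be done separately for every two clusters.

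We use the standard proof of the counting lemma for the cut norm (see, e.g.,~\cite{LS}). Choose the colours of the edges between the two clusters independently and uniformly from the corresponding sets $C_{\sigma\tau}$. There are $t\leq\ell^3$ triangles that meet both clusters. Each imposes a condition $abc\in H$, where $b,c$ are two of the random colours, and $a$ is a fixed colour that is balanced on their ranges. Different triangles involve different pairs of random variables.

In the expectation of the product of the $t$ indicators, replace the indicators with $1/2$ one at a time. Consider the step that replaces $\mathbf 1[abc\in H]$, and fix all the random colours except $b$ and $c$. The product of the other factors has the form $\gamma\,\mathbf 1[b\in S]\,\mathbf 1[c\in S']$ with $0\leq\gamma\leq1$. By~\eqref{eq:balanced}, the step changes the expectation by at most $\eta$. Consequently, all $t$ conditions hold with probability at least $2^{-t}-t\eta>0$, and the required colouring exists. This proves Theorems~\ref{th:universal} and~\ref{th:qual}.

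\end{document}
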